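\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dmax}{D_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title{A variational proof of eigenvalue convergence for truncated\\
fourth order Sturm--Liouville problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brown, Greenberg and Marletta that the
eigenvalues below the essential spectrum of a semibounded fourth order problem
with a lim-3 endpoint are limits, index by index, of eigenvalues of regular
problems. The proof is a comparison of Rayleigh quotients. It gives explicit
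boundary conditions which serve for all eigenvalues at once, and it also covers
two singular endpoints.
\end{abstract}

\section{Introduction}

Singular Sturm--Liouville problems have been solved numerically by cutting off
the ends of the interval at least since the code SLEIGN \cite{BGS} of 1978. For
second order equations the procedure was justified in 1993 by Bailey, Everitt,
Weidmann and Zettl \cite{BEWZ}; see also \cite{EMZ}. The fourth order theory,
needed for the code SLEUTH \cite{GM}, was supplied by Brown, Greenberg and
Marletta \cite{BGM}.

The main theorem of \cite{BGM} (Theorem 2 of Section 7) concerns a lim-3 endpoint
$b$. There the operator $L$ has a single boundary condition $[y,\psi](b)=0$,
whereas a regular problem ending at $\beta<b$ needs two. One keeps
$[y,\psi](\beta)=0$, and the difficulty is to choose the other without creating a
spurious eigenvalue. The theorem says that if $L$ is bounded below, and if its
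$n$th eigenvalue is strictly less than that of the Friedrichs extension $L_F$,
both lying below the essential spectrum, then there are truncated problems whose
eigenvalues with indices $0,\ldots,n$ converge to those of $L$. The proof combines
oscillation theory for Hamiltonian systems, strong resolvent convergence,
convergence of Dirichlet truncations and an interlacing theorem. The second
boundary condition is found by solving the equation at a point between the two
$n$th eigenvalues. Problems with two singular endpoints are then treated case by
case.

We show that the second condition can simply be taken to be
\begin{equation}\label{eq:intro}
 (y(\beta),y'(\beta))\ \text{ is a multiple of }\ (\psi(\beta),\psi'(\beta)).
\end{equation}
With this choice a dense set of trial functions for the truncated problem can be
continued to $b$ by multiples $c\psi$. If $L\neq L_F$, the coefficient $c$ is
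bounded by the energy norm, so the added piece carries a vanishing fraction of the
energy, and the min-max principle gives the result (Theorem \ref{thm:one}). No
oscillation theory or resolvent convergence is involved. The conclusion is also
stronger, since the same truncated problems work for every index and the points of
truncation are arbitrary. Theorem \ref{thm:two}, proved in the same way, contains
all four theorems of \cite[Section 8]{BGM} on two singular endpoints. The results
of \cite{BGM} on other parts of the spectrum, and on operators which are not
bounded below, are not discussed here.

The closest earlier method is that of Stolz and Weidmann \cite{SW1,SW2}, of which
Teschl \cite{T} gives a short account and an extension in the second order case.
The device of continuing functions beyond the truncated interval comes from their
work. They take the boundary conditions from exact solutions which lie in the
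domain of $L$ near the endpoint, continue eigenfunctions by those solutions to
bound the number of eigenvalues from above, and obtain the opposite bound from
strong resolvent convergence. (For more on resolvent convergence in this setting
see \cite{E,TWXZ}.) At a lim-3 endpoint this requires two solutions, which are
generally unknown, and the resulting conditions need not include
$[y,\psi](\beta)=0$ for the given $\psi$. Our argument uses $\psi$ alone, and
$\psi$ need not satisfy any equation. The bound on $c$ is an elementary instance
of the splitting of form domains in the Birman--Kre\u{\i}n--Vishik theory
\cite{AS}, although we do not need that theory.

\section{ODE background for the fourth order equation}\label{sec:ode}

Let $1/p$, $s$, $q$, $w$ be real and locally integrable on an interval $(a,b)$,
possibly unbounded, with $p,w>0$ almost everywhere. We work in $H=L^2(a,b;w)$ with
the expression
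\[
 \ell y=\frac1w\Bigl\{\bigl((py'')'-sy'\bigr)'+qy\Bigr\}.
\]
An endpoint is {\bf regular} if it is finite and $1/p,s,q,w$ are integrable up to
it. The {\bf Cauchy data} of $y$ are
\[
 z_y=(u_y,v_y),\qquad u_y=(y,\;y')^T,\qquad v_y=(sy'-(py'')',\;py'')^T .
\]
The maximal domain $\Dmax$ consists of those $y\in H$ with $z_y$ locally
absolutely continuous and $\ell y\in H$. Its compactly supported members form the
space $C_0$. Two maximal domain functions with equal Cauchy data at a point can be
joined there to give a third.

On $\C^4$ we use the nondegenerate form
$[(u,v),(\hat u,\hat v)]=u^T\ov{\hat v}-v^T\ov{\hat u}$, and call a subspace
{\bf isotropic} if the form vanishes identically on it. With
$[f,g](x)=[z_f(x),z_g(x)]$, Green's formula reads
\begin{equation}\label{eq:green}
 \int_\alpha^\beta\bigl((\ell f)\ov g-f\,\ov{\ell g}\bigr)w\,dx
 =[f,g](\beta)-[f,g](\alpha).
\end{equation}
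Thus $[f,g]$ has limits at $a$ and $b$ for $f,g\in\Dmax$, and it is constant where
$f$ and $g$ solve $\ell y=\nu y$ with the same real $\nu$. Let $B_b$ be the
quotient of $\Dmax$ by the null space of $[\cdot,\cdot](b)$, and define $B_a$ in
the same way. The following facts are classical \cite{N,W}.

\begin{description}
\item[(a)] The adjoint of $\ell|_{C_0}$ is $\ell|_{\Dmax}$.
\item[(b)] On an interval with regular endpoints, the Cauchy data of a maximal
 domain function can be prescribed arbitrarily at both ends. In particular, a
 member of $\Dmax$ can be made zero near one endpoint without being changed near
 the other.
\item[(c)] The number $m$ of independent solutions of $\ell y=iy$ which are square
 integrable near $b$ is $2$, $3$ or $4$. The endpoint is then called
 {\bf lim-$m$}, and $\dim B_b=2(m-2)$. At a lim-4 endpoint, for instance a regular
 one, all solutions of $\ell y=\nu y$ are square integrable for every $\nu$.
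 The same holds at $a$.
\item[(d)] A self-adjoint realisation $L$ of $\ell$ with separated boundary
 conditions has domain
 \begin{equation}\label{eq:dom}
  D(L)=\{y\in\Dmax:\ [y,h](a)=0\ \ \forall h\in\Phi_a,\quad
                    [y,g](b)=0\ \ \forall g\in\Phi_b\}.
 \end{equation}
 Here $\Phi_b\subset D(L)$ has dimension $\frac12\dim B_b$, maps injectively into
 $B_b$, and consists of functions vanishing near $a$; and symmetrically for
 $\Phi_a$. The operator $L$ is bounded below if and only if $\ell|_{C_0}$ is.
\end{description}

The next two lemmas are standard and also appear in \cite{BGM}. We include their
proofs. The first only shows that the usual way of specifying the boundary
conditions loses no generality.

\begin{Lemma}\label{lem:normal}
If $b$ is lim-3, one may take $\Phi_b=\C\psi$ with $\psi$ real. If $b$ is lim-4,
one may take the members of $\Phi_b$ to solve $\ell y=\nu y$ near $b$, for a fixed
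real $\nu$. The same holds at $a$.
\end{Lemma}

\begin{proof}
Only the image of $\Phi_b$ in $B_b$ matters in \eqref{eq:dom}. In the lim-3 case
$[\psi,\psi](b)=0$, and $[\ov\psi,\psi]=0$ identically. As $\dim B_b=2$, the class
of $\ov\psi$ is a multiple of that of $\psi$. So are the classes of
$\operatorname{Re}\psi$ and $\operatorname{Im}\psi$, and one of these is nonzero.
In the lim-4 case the form is constant and nondegenerate on the four-dimensional
solution space. Hence the solutions, cut off near $a$, represent every class in
$B_b$.
\end{proof}

From now on $\Phi_a$ and $\Phi_b$ are any spaces of this kind. The space
$\{z_g(x):g\in\Phi_b\}$ is then isotropic for all $x$ near $b$, and likewise
at $a$.

\begin{Lemma}\label{lem:core}
$C_0+\Phi_a+\Phi_b$ is a core of $L$.
\end{Lemma}

\begin{proof}
By (a), \eqref{eq:green} and \eqref{eq:dom}, the restriction of $L$ to this space
has adjoint $L$. Its closure is therefore $L^*=L$.
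\end{proof}

\section{The min-max principle and regular approximations}

\subsection{Functional analysis}

Let $T$ be self-adjoint and bounded below, and choose $\gamma$ with
$T+\gamma\ge1$. The {\bf energy norm} on $D(T)$ is given by
$\|f\|_E^2=\langle(T+\gamma)f,f\rangle$. A subspace $X\subset D(T)$ is a
{\bf form core} if it is dense in this norm; equivalently, $T$ is the Friedrichs
extension of $T|_X$. Every core is a form core. By the min-max principle
\cite[Section 4.5]{D}, the numbers
\begin{equation}\label{eq:minmax}
 \lambda_k(T)=\inf_{\substack{V\subset X\\ \dim V=k+1}}\ \max_{0\ne f\in V}
 \frac{\langle Tf,f\rangle}{\|f\|^2},\qquad k=0,1,2,\ldots,
\end{equation}
are the same for all form cores $X$. They list, with multiplicity, the eigenvalues
of $T$ below the essential spectrum. If there are only finitely many of these, the
remaining $\lambda_k(T)$ equal the least point of the essential spectrum.

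\subsection{Boundary conditions on a truncated interval}

Let $[\alpha,\beta]$ have regular endpoints. We use two standard facts about
regular problems \cite{N,NZ,MZ1,MZ2}.
\begin{description}
\item[(e)] If $z_y(\alpha)$ and $z_y(\beta)$ are each confined to a
 two-dimensional isotropic subspace, the resulting realisation of $\ell$ is
 self-adjoint and bounded below, with compact resolvent.
\item[(f)] The Friedrichs extension of the minimal operator, whose domain is given
 by $z_y(\alpha)=z_y(\beta)=0$, has the Dirichlet conditions
 $u_y(\alpha)=u_y(\beta)=0$.
\end{description}

\begin{Definition}
For an isotropic subspace $Z\subset\C^4$ let $U=\{u:(u,v)\in Z\text{ for some }v\}$
and
\[
 \Lambda(Z)=\{(u,v):\ u\in U,\ \ [(u,v),z]=0\text{ for all }z\in Z\}.
\]
\end{Definition}

The following lemma identifies a Friedrichs extension on a regular interval. More
general results of this kind are in \cite{MZ2}.

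\begin{Lemma}\label{lem:reg}
Let $Z_\alpha$ and $Z_\beta$ be isotropic. The conditions
$z_y(\alpha)\in\Lambda(Z_\alpha)$, $z_y(\beta)\in\Lambda(Z_\beta)$ define a
self-adjoint realisation $T$ of $\ell$ on $[\alpha,\beta]$. The maximal domain
functions with $z_y(\alpha)\in Z_\alpha$, $z_y(\beta)\in Z_\beta$ make up a form
core $X$ of $T$.
\end{Lemma}

\begin{proof}
We have $Z\subset\Lambda(Z)$, and $(0,v)\in\Lambda(Z)$ exactly when $v\perp U$.
Hence
\[
 \Lambda(Z)=Z+(\{0\}\times U^\perp).
\]
This space is isotropic, and projection onto $u$ shows that its dimension is
$\dim U+\dim U^\perp=2$. So (e) applies. By the displayed formula and (b), each
member of $D(T)$ differs from a member of $X$ by some $y_0\in D(T)$ which satisfies
the Dirichlet conditions. By (f) there are $f_n$ in the minimal domain, and hence
in $X$, with $\langle(\ell+\gamma)(y_0-f_n),y_0-f_n\rangle\to0$ for large fixed
$\gamma$.
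\end{proof}

Three cases will occur. If $Z=\{0\}$ we get the Dirichlet conditions. If
$\dim Z=2$ then $\Lambda(Z)=Z$, and the conditions are just $[z_y,z]=0$ for
$z\in Z$. If $Z=\C z_\psi(\beta)$ with $\psi$ real, we get $[y,\psi](\beta)=0$
together with \eqref{eq:intro}.

\section{One singular endpoint, of lim-3 type}\label{sec:one}

Let $a$ be regular and $b$ lim-3. Let $L$ have any self-adjoint conditions at $a$,
real or complex, and the condition $[y,\psi](b)=0$ with $\psi$ real. Write $C$ for
the space of functions in $D(L)$ which vanish near $b$. When $L$ is bounded below,
$L_F$ denotes the Friedrichs extension of $L|_C$.

Let $L_\beta$ be the operator on $[a,\beta]$ with the conditions of $L$ at $a$ and
\begin{equation}\label{eq:bc}
 [y,\psi](\beta)=0,\qquad u_y(\beta)\in\C\,u_\psi(\beta).
\end{equation}
If $u_\psi(\beta)\ne0$ the second condition is $(y\psi'-y'\psi)(\beta)=0$.
Otherwise \eqref{eq:bc} reduces to the Dirichlet conditions. By Lemma
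\ref{lem:reg}, $L_\beta$ is self-adjoint and has the form core
\[
 X_\beta=\{y\in D(L_\beta):\ z_y(\beta)\in\C\,z_\psi(\beta)\}.
\]

\begin{Theorem}\label{thm:one}
Suppose that $L$ is bounded below and $L\ne L_F$. Then
\[
 \lim_{\beta\to b}\lambda_k(L_\beta)=\lambda_k(L)\qquad\text{for every }k\ge0 .
\]
\end{Theorem}

\begin{proof}
Adding a multiple of $w$ to $q$, we may assume that $L\ge1$ and
$\|f\|_E^2=\langle Lf,f\rangle$. As in Section \ref{sec:ode} we take $\psi=0$ near
$a$, which does not affect $L_\beta$ for $\beta$ near $b$. By Lemma
\ref{lem:core}, $C+\C\psi$ is a form core of $L$. The space $C$ is not, because
$L\ne L_F$. Hence the distance $d$ from $\psi$ to $C$ in the energy norm is
positive, and
\begin{equation}\label{eq:c}
 |c|\le d^{-1}\|f\|_E\qquad\text{whenever } f\in C+c\psi .
\end{equation}

\emph{Lower bound.} Let $y\in X_\beta$ and write $z_y(\beta)=c\,z_\psi(\beta)$,
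taking $c=0$ if $z_\psi(\beta)=0$. Continue $y$ by $c\psi$ on $(\beta,b)$. This
gives a function $f\in C+c\psi$, and the map $y\mapsto f$ is linear and injective.
Clearly $\|y\|\le\|f\|$, and by \eqref{eq:c}
\[
 \langle L_\beta y,y\rangle
 =\|f\|_E^2-|c|^2\int_\beta^b(\ell\psi)\psi\,w\,dx
 \ \ge\ (1-\eps(\beta))\|f\|_E^2,
 \qquad
 \eps(\beta)=\frac1{d^2}\left|\int_\beta^b(\ell\psi)\psi\,w\,dx\right|.
\]
Since $\psi,\ell\psi\in H$, we have $\eps(\beta)\to0$ as $\beta\to b$. Once
$\eps(\beta)<1$, formula \eqref{eq:minmax} gives
\[
 \lambda_k(L_\beta)\ge(1-\eps(\beta))\,\lambda_k(L)\qquad\text{for all }k.
\]

\emph{Upper bound.} Let $V\subset C+\C\psi$ have a basis $f_0,\ldots,f_k$. For
$\beta$ near $b$ the restrictions of the $f_i$ to $[a,\beta]$ lie in $X_\beta$. As
$\beta\to b$, the matrices with entries $\int_a^\beta f_i\ov{f_j}\,w\,dx$ and
$\int_a^\beta(\ell f_i)\ov{f_j}\,w\,dx$ tend to $(\langle f_i,f_j\rangle)$ and
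$(\langle Lf_i,f_j\rangle)$. The first limit is positive definite, so the
restrictions are eventually independent, and
\[
 \limsup_{\beta\to b}\lambda_k(L_\beta)\le
 \max_{0\ne f\in V}\frac{\langle Lf,f\rangle}{\|f\|^2}.
\]
The infimum of the right side over $V$ is $\lambda_k(L)$.
\end{proof}

The hypothesis $\lambda_n(L)<\lambda_n(L_F)$ of \cite[Section 7, Theorem 2]{BGM}
implies $L\ne L_F$. That theorem therefore follows, with the operators $L_{b_j}$
for any sequence $b_j\to b$.

\medskip
\noindent{\bf Remarks.} (1) If $L=L_F$, then $C$ is itself a form core. The two
bounds, with $\psi$ replaced by $0$ and $\eps=0$, then give convergence with
Dirichlet conditions at $\beta$.

\smallskip\noindent
(2) Any self-adjoint pair of conditions at $\beta$ which includes
$[y,\psi](\beta)=0$ is satisfied by all of $X_\beta$. By \eqref{eq:minmax}, the
pair \eqref{eq:bc} makes every eigenvalue as large as possible among these. In
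\cite{BGM} it is proposed to choose, for each $\lambda$, a pair minimising the
number of eigenvalues below $\lambda$. The pair \eqref{eq:bc} does this for all
$\lambda$ at once.

\smallskip\noindent
(3) The conditions constructed in \cite{BGM} have the form $v_y=Wu_y$ at a point
$\beta$ where $u_\psi\ne0$, with $W$ real symmetric and $Wu_\psi=v_\psi$. Conditions
of this form can be recovered if they are wanted. Fix one such $W$ and put
$e=(\psi'(\beta),-\psi(\beta))^T$. Then $W-tee^T$ is another, and using it adds
$t|e^Tu_y(\beta)|^2$ to the quadratic form. As $t\to+\infty$ these forms increase to
the form of $L_\beta$. By monotone convergence of forms and compactness of the
resolvents \cite[Chapter VIII, Section 3]{K}, the $k$th eigenvalue tends to
$\lambda_k(L_\beta)$. So at $b_j$ one may take $t$ so large that the first $j$
eigenvalues are within $1/j$ of those of $L_{b_j}$.

\section{Two singular endpoints}\label{sec:two}

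\subsection{The general case}

Let $L$ be given by \eqref{eq:dom} and be bounded below, with endpoints of any
type. Again we assume $L\ge1$. We first discard lim-3 functions which merely
express a Friedrichs condition. Put $\Psi_b=\{0\}$ if $b$ is lim-3 and $C_0+\Phi_a$
is a form core of $L$; otherwise put $\Psi_b=\Phi_b$. Next put $\Psi_a=\{0\}$ if $a$
is lim-3 and $C_0+\Psi_b$ is a form core; otherwise put $\Psi_a=\Phi_a$. Then
\[
 X=C_0+\Psi_a+\Psi_b
\]
is a form core of $L$, and it ceases to be one if a remaining lim-3 function is
omitted.

For $\alpha$ near $a$ and $\beta$ near $b$, let $L_{\alpha\beta}$ and
$X_{\alpha\beta}$ be the operator and form core given by Lemma \ref{lem:reg} for
\[
 Z_\alpha=\{z_h(\alpha):h\in\Psi_a\},\qquad Z_\beta=\{z_g(\beta):g\in\Psi_b\}.
\]
The conditions at $\beta$ are as follows, and those at $\alpha$ are analogous.
\begin{description}
\item[lim-2, or lim-3 with $\psi$ discarded:] $y(\beta)=y'(\beta)=0$.
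\item[lim-3 with $\psi$ retained:] the pair \eqref{eq:bc}.
\item[lim-4:] $[y,g](\beta)=0$ for all $g\in\Phi_b$.
\end{description}

\begin{Lemma}\label{lem:tail}
There are numbers $\eps_b(\beta)$, tending to $0$ as $\beta\to b$, such that
\[
 \left|\int_\beta^b(\ell f)\ov f\,w\,dx\right|\le\eps_b(\beta)\,\|f\|_E^2
\]
whenever $\beta$ is near $b$ and $f\in X$ agrees on $[\beta,b)$ with a member of
$\Psi_b$. The same holds at $a$, with numbers $\eps_a(\alpha)$.
\end{Lemma}

\begin{proof}
If $\Psi_b=\{0\}$ the integral is zero. If $\Psi_b=\C\psi$, then $\psi$ has positive
energy distance $d$ from $C_0+\Psi_a$. When $f=c\psi$ on $[\beta,b)$ we have
$f\in C_0+\Psi_a+c\psi$, so $|c|\le d^{-1}\|f\|_E$, and we define $\eps_b$ as in the
proof of Theorem \ref{thm:one}.

Let $b$ be lim-4, and let $P_\beta$ be multiplication by the indicator function of
$(\beta,b)$. The integral now equals $\nu\|P_\beta f\|^2$. Choose
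$y_1,\ldots,y_4\in\Dmax$ which vanish near $a$ and form a fundamental system for
$\ell y=\nu y$ on some interval $[x_0,b)$. For any $g\in D(L)$ and $x\ge x_0$, write
$z_g(x)=\sum_i c_i(x)z_{y_i}(x)$. By \eqref{eq:green} on $(a,x)$,
\[
 \Bigl|\sum_i c_i(x)[y_i,y_j](x)\Bigr|=\bigl|[g,y_j](x)\bigr|
 \le\|Lg\|\,\|y_j\|+\|g\|\,\|\ell y_j\| .
\]
The matrix $([y_i,y_j](x))$ is constant and invertible on $[x_0,b)$, and
$\|g\|\le\|Lg\|$. Hence $|g(x)|\le K\|Lg\|\sum_i|y_i(x)|$ there, with $K$
independent of $g$ and $x$. Since $y_i\in H$, it follows that
$\|P_\beta L^{-1}\|\to0$. Finally
\[
 \|P_\beta f\|^2\le\|P_\beta L^{-1/2}\|^2\,\|f\|_E^2
 =\|P_\beta L^{-1}P_\beta\|\,\|f\|_E^2 ,
\]
so we may take $\eps_b(\beta)=|\nu|\,\|P_\beta L^{-1}\|$.
\end{proof}

\begin{Theorem}\label{thm:two}
Let $L$ be any self-adjoint realisation of $\ell$ which has separated boundary
conditions and is bounded below. Then $\lambda_k(L_{\alpha\beta})\to\lambda_k(L)$
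for every $k\ge0$, as $\alpha\to a$ and $\beta\to b$ independently.
\end{Theorem}

\begin{proof}
Fix linear right inverses of the maps $\Psi_a\to Z_\alpha$ and $\Psi_b\to Z_\beta$
which take Cauchy data. Use them to continue $y\in X_{\alpha\beta}$ to the left by a
member of $\Psi_a$ and to the right by a member of $\Psi_b$. This is a linear
injection $y\mapsto f$ into $X$, with $\|y\|\le\|f\|$. By Lemma \ref{lem:tail},
\[
 \langle L_{\alpha\beta}y,y\rangle\ge
 \bigl(1-\eps_a(\alpha)-\eps_b(\beta)\bigr)\|f\|_E^2 .
\]
So $\liminf\lambda_k(L_{\alpha\beta})\ge\lambda_k(L)$ by \eqref{eq:minmax}.
Conversely, a fixed $(k+1)$-dimensional subspace of $X$ eventually restricts into
$X_{\alpha\beta}$, and the two matrices in the proof of Theorem \ref{thm:one}, now
integrated over $[\alpha,\beta]$, converge as before. Hence
$\limsup\lambda_k(L_{\alpha\beta})\le\lambda_k(L)$.
\end{proof}

\subsection{The four cases of Brown, Greenberg and Marletta}

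The approximating problems in \cite[Section 8]{BGM} keep the given condition at
each lim-3 endpoint. To recover the theorems of that section in full, we check that
under their hypotheses nothing is discarded.

\begin{description}
\item[lim-2, lim-4 (Theorem 2).] There is no lim-3 endpoint, and our truncated
 problems are exactly those of \cite{BGM}.

\item[lim-2, lim-3 and lim-3, lim-4 (Theorems 1 and 4).] By symmetry let $b$ be the
 lim-3 endpoint. The hypothesis is $\lambda_n(L)<\mu_n$, where $\mu_n$ is the $n$th
 eigenvalue of the Friedrichs extension of $L|_{C_0+\Phi_a}$. Thus $C_0+\Phi_a$ is
 not a form core of $L$, and $\psi$ is retained.

\item[lim-3, lim-3 (Theorem 3).] Let $\Phi_a=\C\phi$ and $\Phi_b=\C\psi$. The
 hypothesis is $\lambda_n(L)<\mu_n^F<\mu_n^{FF}$, where $\mu_n^F$ and $\mu_n^{FF}$
 belong to the Friedrichs extensions of $L|_{C_0+\C\phi}$ and $L|_{C_0}$. Let $Q$ be
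 the closure of $C_0$ in the energy norm. The second inequality gives
 $\phi\notin Q$, and the first gives $\psi\notin Q+\C\phi$. So $\phi$ and $\psi$ are
 independent modulo $Q$. Since $Q+\C\phi$ and $Q+\C\psi$ are closed, neither
 $C_0+\C\phi$ nor $C_0+\C\psi$ is a form core, and both functions are retained.
\end{description}

In the three cases with a lim-3 endpoint, \cite{BGM} chooses one sequence of
truncation points in terms of the other. By Theorem \ref{thm:two}, both may be
prescribed freely.

\end{document}
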